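# Extending Disconnected 1-Planar Drawings: An Algorithm and a Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the extension problem for 1-planar drawings, a subgraph $H$ of an $n$-vertex graph $G$ is already drawn, and the drawing must be completed with at most one crossing per edge. Eiben et al. [MFCS 2020] solved the problem in polynomial time when $H$ is connected and arises from $G$ by boundedly many vertex and edge deletions. They left the disconnected case open.

We determine how far both hypotheses can be relaxed. Polynomial time suffices whenever the missing edges have a vertex cover of bounded size and the drawing has $O(\log n)$ components of more than constant size. The numbers of missing vertices and of small components are unrestricted. For arbitrary drawings, two missing vertices already make the problem NP-complete. Finally, for every subgraph-closed class of graphs that the missing edges may form, we decide whether the problem is polynomial or NP-complete, both for connected and for arbitrary drawings.

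## 1 Introduction

A drawing extension problem asks to complete a fixed drawing $\mathcal H$ of a subgraph $H$ to a drawing of the whole graph $G$ in a prescribed style. For planar drawings, Angelini et al. [1] gave a linear-time algorithm that needs no assumption on $H$. For *1-planar* drawings, where each edge may be crossed once, the problem is NP-complete even if nothing has been drawn [12].

Eiben, Ganian, Hamm, Klute and Nöllenburg therefore considered drawings that are almost finished. They proved fixed-parameter tractability in the number of missing edges [8]. They then gave an $n^{O(\kappa^{28})}$-time algorithm for the case that $H$ arises from $G$ by $\kappa$ vertex and edge deletions [9]. Both results require $H$ to be connected. Deleting vertices easily destroys this property, and [9] poses its removal as an open problem.

Our main result weakens both hypotheses of [9]. It holds for *$k$-planar* drawings, which allow $k$ crossings per edge. A *component* of a drawing is a connected component of it as a point set.

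**Theorem 1.** *Fix integers $k\ge1$ and $r\ge0$. Let $G$ be an $n$-vertex graph and $\mathcal H$ a $k$-planar drawing of an arbitrary subgraph $H$. Let $\tau\ge1$ be the vertex cover number of the missing edges, and let $c$ be the number of components of $\mathcal H$ with more than $r$ vertices. In time $2^{O(c+\tau)}n^{O(\sqrt\tau)}$ one can extend $\mathcal H$ to a $k$-planar drawing of $G$, or determine that this is impossible.*

The setting of [9] has $k=1$, $c\le1$ and $\tau\le\kappa$. In Theorem 1, both $\kappa$ and the total number of components may be linear in $n$. The next result shows that the vertex cover number is the right measure, and it identifies exactly when no assumption on $\mathcal H$ is needed.

**Theorem 2.** *Let $\mathcal N$ be a class of graphs closed under taking subgraphs. Consider the 1-planar extension problem on instances whose missing edges form a graph in $\mathcal N$.*

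1. *If $\mathcal N$ contains all matchings, the problem is NP-complete, even for connected $H$.*
2. *If $\mathcal N$ omits some matching but contains all disjoint unions of two stars, the problem is NP-complete. It is polynomial-time solvable for connected $H$, and more generally for drawings with $O(\log n)$ components of more than any fixed size.*
3. *In all other cases, the problem is polynomial-time solvable for arbitrary drawings.*

The first item follows from a theorem of Katheder et al. [14]. The hardness in the second item is part of our last result. It shows that connectivity cannot simply be dropped from the theorem of [9], and that both exponential factors in Theorem 1 are necessary under the Exponential Time Hypothesis (ETH).

**Theorem 3.** *The 1-planar extension problem is NP-complete even if $H$ arises from $G$ by deleting two vertices. Unless ETH fails, these instances cannot be solved in time $2^{o(c)}n^{O(1)}$, even with $c$ counting all components. Moreover, instances with connected $H$ cannot be solved in time $2^{o(\tau)}n^{O(\sqrt\tau)}$.*

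**Proof Techniques.** Section 3 describes solutions combinatorially. Section 4 turns this description into one linear equation: we look for labeled edge segments, called *tiles*, whose vectors add up to a given target. Every solution of the equation yields a drawing, so the algorithm never has to glue drawings together.

It remains to find a short list containing all partial sums needed to reach the target. Section 5 decomposes a hypothetical solution along boundaries that have short descriptions. Section 6 shows that a boundary leaves few possibilities for what it encloses, once interchangeable small components are suitably ordered. Section 7 treats the third item of Theorem 2, and Section 8 gives the lower bounds.

Several ideas have precedents:

- Certifying an embedding by counting faces in an integer program appears in work on graph genus [3].
- Separators made of few canonical paths are modeled on those of Marx and Pilipczuk [15].
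- Bodlaender, Nederlof and van der Zanden [5] accelerate dynamic programs by identifying isomorphic components.
- Bannister, Cabello and Eppstein [2] bound the number of small components with three attachments in a 1-planar graph.

**Related Work.** Edge insertion into connected $k$-planar drawings is fixed-parameter tractable in $k$ and the number of inserted edges [10]. Algorithms for partially predrawn graphs parameterized by the number of crossings are given in [7, 13]. These results do not apply here, since one missing vertex can force linearly many crossings. Chekan, Ganian and Korchemna [6] recently treated the vertex+edge deletion distance for connected upward planar drawings; they also survey the area. Reductions from packing problems to 1-planarity go back to Grigoriev and Bodlaender [12].

## 2 Preliminaries

**Graphs and Drawings.** Input graphs are simple. As in [9], drawings are *good*: two edges share at most one point, which is a common endpoint or a proper crossing, no edge passes through a vertex, and no three edges cross in one point. We use polygonal curves on the oriented sphere. This loses nothing, since an extension can be perturbed to avoid a point of the outer region of $\mathcal H$.

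The *planarization* of a drawing has the vertices and crossings as its *nodes*, and the parts of edges between them as its *segments*. An end of a segment is a *dart*. The *rotation* at a node is the counterclockwise order of its darts, and two consecutive darts form a *corner*. The rotations determine the boundary walks. The regions of the complement of the drawing are its *cells*.

Two drawings differ by an orientation-preserving homeomorphism exactly when they have the same planarization, the same rotations, and the same grouping of boundary walks and isolated vertices into cells. We identify such drawings and represent them by these data. In particular, as in [1], an extension must preserve which cell each component lies in.

Let $H^\times$ be the planarization of $\mathcal H$. The incidence graph of the components and cells of $\mathcal H$ is a tree $\mathcal T$. The subtrees of $\mathcal T-F$ are the *islands* of the cell $F$, and $F$ is their *host*. Each island has exactly one component incident with its host, called its *top*.

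**Extending Drawings.** We study the following problem.

> **$k$-Planar Drawing Extension**
> *Instance:* A graph $G$ and a $k$-planar drawing $\mathcal H$ of any subgraph $H$.
> *Task:* Find a *solution*, that is, a $k$-planar drawing of $G$ that restricts to $\mathcal H$, or report that none exists.

Vertices and edges of $H$ are *old*, and the others are *added*. A component of $\mathcal H$ is *small* if it has at most $r$ vertices, and *large* otherwise. Increasing $r$ does not increase $c$, so we assume $r\ge2$. Hidden constants may depend on $k$ and $r$. The decision problem is in NP, with the data of a solution as certificate.

## 3 Initial Reductions

We first separate the parts of an instance that do not interact. An instance is *reduced* if it has an added edge and satisfies the following conditions.

- **(R1)** Every component of $G$ has an old vertex, and $H$ has no isolated vertex.
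- **(R2)** The islands of a cell cannot be split into two nonempty groups such that no component of $G$ has old vertices in both groups.

**Lemma 4.** *In polynomial time, an instance can be replaced by at most $n$ reduced instances, each with $O(n)$ vertices and with no larger $c$ and $\tau$. The instance has a solution if and only if all of them do, and their solutions can be combined in polynomial time.*

*Proof.* A component of $G$ without old vertices can be drawn in a tiny disk, independently of the rest. We make it a separate instance and declare one of its vertices old. To each isolated vertex of $H$ we attach an old pendant edge, which can be inserted into any solution without crossings. This establishes (R1).

Suppose that a cell $F$ violates (R2). A simple closed curve in $F$ separates the two groups. Then $G$ is the disjoint union of graphs $G_1,G_2$ whose old parts lie on opposite sides of the curve, and a solution restricts to solutions for both.

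Conversely, take a solution for $G_1$. The closed disk on the other side of the curve lies in one cell of the old part of $G_1$. A homeomorphism supported in this cell moves the solution off the disk. After doing the same for $G_2$, the union is a solution for $G$.

A violation at $F$ is found by merging islands that meet a common component of $G$. We split as long as possible and discard instances without added edges. ∎

Until the end of Section 6, the instance is reduced. Orient the edges of $G$ arbitrarily. In a drawing, the *route* of an edge $e$ lists, in order, the pairs $(f,s)$ such that $f$ crosses $e$. The sign $s$ is $+1$ if $f$ passes from right to left, and $-1$ otherwise.

A sequence of at most $k$ such pairs is an *admissible route* for $e$ if its edges are distinct and share no endpoint with $e$. If $e$ is old, we also require that its entries with old edges form exactly the route of $e$ in $\mathcal H$.

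**Definition 5.** A *scheme* consists of the following data.

1. An admissible route $\rho_e$ for each edge $e$, such that $(f,s)\in\rho_e$ if and only if $(e,-s)\in\rho_f$. The routes define an abstract planarization $M$, and the signs define the rotations at its crossings.
2. A rotation at each vertex that orders the old edges as in $\mathcal H$. The resulting boundary walks of $M$ are called *faces*.
3. An assignment of a cell of $\mathcal H$ to each face. The two sides of an added segment receive the same cell. Each side of an old segment receives the cell on that side of the corresponding segment of $H^\times$.

A scheme is *spherical* if $\#\text{nodes}-\#\text{segments}+\#\text{faces}\ge2$.

**Lemma 6.** *The graph $M$ of every scheme is connected. Every solution defines a spherical scheme, and every spherical scheme defines a solution.*

*Proof.* Let $M'$ be a component of $M$. Consider the components of $\mathcal H$ contained in $M'$ and the cells assigned to faces of $M'$. They induce a connected subgraph of $\mathcal T$. Indeed, the dual of $M'$ is connected, and the cells of two adjacent faces are equal or incident with a common component contained in $M'$. Consequently, if $M'$ has old vertices in two islands of a cell, then it contains both tops.

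Suppose that $M$ is disconnected. By (R1) and the connectivity of $\mathcal T$, some cell $F$ is incident with components of $\mathcal H$ that lie in different components of $M$. Let $M_1$ be one of the latter. Group the islands of $F$ by whether their top lies in $M_1$. No component of $M$, and hence none of $G$, has old vertices in both groups. This contradicts (R2).

A solution clearly defines a scheme, which is spherical by Euler's formula. Conversely, a spherical scheme is connected and thus has genus zero, so it describes a good $k$-planar drawing of $G$. Its restriction $\mathcal H'$ to $H$ has the same planarization and rotations as $\mathcal H$.

Each cell of $\mathcal H'$ consists of faces glued along added segments, so all these faces are assigned the same cell. Hence the grouping of boundary walks in $\mathcal H'$ refines the grouping in $\mathcal H$. By Euler's formula the two drawings have equally many cells, so the groupings coincide. ∎

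## 4 Tiles

We now express the existence of a spherical scheme as a linear equation.

A *potential crossing* is a pair $\{(e,\rho),(f,\sigma)\}$, where $\rho$ and $\sigma$ are admissible routes for $e$ and $f$ with $(f,s)\in\rho$ and $(e,-s)\in\sigma$ for some $s$. It has degree four, and we fix a counterclockwise numbering of its darts by $\mathbb Z_4$. *Potential nodes* are the potential crossings and the vertices of $G$, the latter with their degrees in $G$.

A *potential segment* consists of an edge $e$, an admissible route $\rho$ for $e$, an integer $0\le i\le|\rho|$, and two ends $p,q$.

- If $i=0$, then $p$ is the tail of $e$ and the segment is *initial*. Otherwise $p$ is a potential crossing that contains $(e,\rho)$ and whose other edge is the $i$-th edge of $\rho$.
- If $i=|\rho|$, then $q$ is the head of $e$. Otherwise $q$ is such a potential crossing for the $(i+1)$-st edge of $\rho$.

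If $e$ is old, then $\rho$ and $i$ determine the corresponding segment of $H^\times$.

A *label* is a tuple $(p,j,F,\nu,o)$. Its *position* $(p,j)$ consists of a potential node and an index $j\in\mathbb Z_{\deg p}$. Further, $F$ is a cell of $\mathcal H$, and the *name* $\nu$ is a position. The entry $o$ is present only if $p$ is an old vertex, and it is an old edge at $p$.

Such a label is meant to describe the corner between darts $j$ and $j+1$ at $p$. The name identifies its face by one of that face's corners, and $o$ is the last old edge at or before dart $j$.

**Definition 7.** A *tile* is a potential segment of an edge $e$ from $p$ to $q$, together with labels $\alpha_p^-,\alpha_p^+,\alpha_q^-,\alpha_q^+$ that satisfy the following.

- **(T1)** For $u\in\{p,q\}$, the positions of $\alpha_u^-$ and $\alpha_u^+$ are $(u,j-1)$ and $(u,j)$ for some $j$, the *number* of this end. At a potential crossing, $j$ is the fixed number of the dart.
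- **(T2)** Let $u\in\{p,q\}$ be an old vertex. If $e$ is added, then $\alpha_u^-$ and $\alpha_u^+$ have the same entry $o$. If $e$ is old, their entries are, respectively, the predecessor of $e$ at $u$ in $\mathcal H$ and $e$ itself.
- **(T3)** The left labels $\alpha_p^+,\alpha_q^-$ agree in cell and name, and so do the right labels $\alpha_q^+,\alpha_p^-$. The left and right cells satisfy item 3 of Definition 5.

There are polynomially many labels and tiles. The *vector* of a tile is $(\partial,\iota,\chi)\in\mathbb Z^{\text{labels}}\times\mathbb Z^{E(G)}\times\mathbb Z$, where

- $\partial=\alpha_p^++\alpha_q^+-\alpha_p^--\alpha_q^-$;
- $\iota$ is the unit vector of $e$ if the segment is initial, and zero otherwise;
- $\chi=-1+a+a'$, where $a$ counts the labels among $\alpha_p^+,\alpha_q^+$ with index $0$, and $a'$ counts those whose name equals their position.

The *target* is $(\mathbf 0,\mathbf 1,2)$.

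Given a spherical scheme, number the darts at each vertex in rotation order and name each face by one of its corners. Every segment then becomes a tile, and their vectors sum to the target. The converse also holds.

**Lemma 8.** *A multiset of tiles whose vectors sum to the target has at most $(k+1)|E(G)|$ members and defines a spherical scheme.*

*Proof.* Let $\mu(p,j)$ count the tile ends at $p$ with number $j$. Adding the coordinates of all labels with position $(p,j)$ gives $\mu(p,j)=\mu(p,j+1)$. In particular, the four darts of a potential crossing are used equally often.

The tiles of an edge $e$ therefore form an integer flow from its tail to its head in an acyclic digraph. Exactly one of them is initial, so they form a single path. Potential crossings record routes, so all tiles of this path have the same route $\rho_e$. A potential crossing $\{(e,\rho_e),(f,\sigma)\}$ on the path also lies on the path of $f$, and thus $\sigma=\rho_f$. This gives item 1 of Definition 5 and the size bound.

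A vertex $v$ now carries exactly $\deg v$ tile ends, so each number occurs once at $v$. The numbers define a rotation. At the position of each corner there is one positive and one negative label, and they must be equal.

By (T2), the entry $o$ is constant from one old edge to the next, so the old edges are ordered as in $\mathcal H$. By (T3), cell and name are constant along each face, and item 3 holds.

Finally, each node has one corner with index $0$, and each face has at most one corner whose name equals its position. Hence $2=\sum\chi\le\#\text{nodes}-\#\text{segments}+\#\text{faces}$. ∎

## 5 Decomposing a Solution

Let $X$ be a minimum vertex cover of the added edges; it can be computed in time $2^\tau n^{O(1)}$. In this section and the next, $M$ is a spherical scheme, viewed as a connected plane graph. Our aim is to build $M$ from its segments so that every intermediate set has a concisely described boundary.

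### 5.1 Active and Passive Parts

An edge is *active* if it is added, is crossed by an added edge, or belongs to a small component. A node is active if it lies on an active edge, and a face is active if it has an active node. All other nodes and faces are *passive*.

Since $M$ is connected, every component of $\mathcal H$ meets an added edge. Hence every active node is joined to $X$ by $O(1)$ segments of active edges.

A passive node has the same corners in $M$ and in $H^\times$. A passive face is an entire cell of $\mathcal H$, and all its nodes are passive. We fix in advance a numbering of the old edges at each old vertex and a name for each cell. Together with the routes in $\mathcal H$, this gives every corner of $H^\times$ a *standard label*. When turning $M$ into tiles, we use these choices at passive vertices and faces. Thus all corners of passive faces carry their standard labels.

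The *radial graph* $Q$ has the nodes and faces of $M$ as vertices, and one edge for each corner. It is a connected plane multigraph whose faces correspond to the segments of $M$. The analogous graph $Q_0$ on the nodes and cells of $\mathcal H$ is also connected. Fix a spanning tree $T_0$ of $Q_0$, rooted at an old endpoint of an added edge. Such an endpoint exists by (R1), and it is active.

### 5.2 Clusters and Their Boundaries

For a set $R$ of segments, let $(\partial(R),\iota(R),\chi(R))$ be the sum of the vectors of its tiles. A corner is a *boundary corner* of $R$ if exactly one of its two darts belongs to a segment of $R$. The vector $\partial(R)$ has entry $\pm1$ at the labels of the boundary corners and is zero elsewhere.

Direct a boundary corner from its node to its face if its entry is $+1$, and oppositely otherwise. A single tile contributes a directed closed walk in $Q$. Hence the boundary corners form a digraph with equal in- and out-degree at every vertex.

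A *hierarchy* is a rooted binary tree whose leaves are the segments of $M$. The leaf sets of its rooted subtrees are its *clusters*.

**Lemma 9.** *There is a hierarchy in which the boundary corners of every cluster can be partitioned into $O(\sqrt\tau)$ single corners and $O(\sqrt\tau)$ directed paths. Each of these paths is a path of $T_0$ with only passive vertices.*

*Proof.* Take a breadth-first forest rooted at $X$ in the subgraph of $Q$ induced by the active vertices. It spans this subgraph and has depth $O(1)$. For each passive vertex, add its parent edge in $T_0$, which is also a corner of $M$.

Starting from a passive vertex, these edges ascend $T_0$ until they reach an active vertex. We therefore obtain a spanning forest $\Phi$ of $Q$ with $|X|$ trees. Every path in $\Phi$ consists of at most two passive paths of $T_0$ and $O(1)$ further corners.

Let $\Gamma$ be the plane dual of $Q$, without the edges dual to $\Phi$. Its vertices are the $m$ segments of $M$, and its maximum degree is at most four. It is connected because $\Phi$ is acyclic. Since $Q$ has $2m$ edges and $m+2$ vertices, $\Gamma$ has $m-2+|X|$ edges. Its cycle rank is thus $|X|-1$.

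Cycle rank does not increase under taking minors, and the $g\times g$ grid has cycle rank $(g-1)^2$. A planar graph with no $g\times g$ grid minor has treewidth $O(g)$ [16]. Hence $\Gamma$ has treewidth $O(\sqrt\tau)$.

We use the standard conversion to a hierarchy (cf. [4]). Take a rooted tree decomposition of this width in which each bag has at most two children, and assign each segment to the highest bag containing it. At each bag, unite the clusters of its children and then add the assigned segments one at a time. Every edge of $\Gamma$ that leaves a cluster formed in this way has an end in the current bag. So every cluster has at most $w=O(\sqrt\tau)$ boundary corners outside $\Phi$.

The remaining boundary corners form a directed forest. Its total excess of out-degree over in-degree is at most $w$, so it splits into at most $w$ directed paths of $\Phi$. Each of them has the form described above. ∎

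A directed path of $T_0$ is determined by its ends, and the labels on a passive path are standard. This gives the following.

**Corollary 10.** *From the instance alone, one can list in time $n^{O(\sqrt\tau)}$ a set of vectors that contains $\partial(R)$ for every cluster $R$.*

## 6 Recovering the Contents of a Cluster

The boundary of a cluster does not reveal which added vertices and small components it encloses, and there can be exponentially many possibilities. We first use symmetry to reduce their number.

### 6.1 Ordering Interchangeable Pieces

Put $b=r+k(k+2)r^3$. A *piece* is either

- an added vertex outside $X$, or
- an island that has at most $b$ vertices, only small components, and no vertex of $X$.

The edges of a piece are those with an endpoint in it. Its added edges all lead to $X$, and we call their ends in $X$ its *neighbors*. Fix a linear order of $E(G)$, and let $e_P$ be the first edge of the piece $P$.

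Consider two pieces $P,P'$ that are both added vertices, or are islands with the same host. They are *twins* if some isomorphism from $P$ to $P'$ preserves adjacency to each vertex of $X$ and maps $e_P$ to $e_{P'}$. For islands, it must also preserve crossings, rotations, cells, and the boundary walk facing the host. This is an equivalence relation that can be tested in polynomial time. We order each twin class by the edges $e_P$.

Number the segments of $M$ in the left-to-right order of the hierarchy, so that every cluster is an interval. Let $\operatorname{pos}(e)$ be the least number of a segment of $e$.

**Lemma 11.** *The scheme $M$ and the hierarchy can be chosen so that $\operatorname{pos}(e_P)$ increases along every twin class.*

*Proof.* Exchanging the names of two twins, including their cells, turns $M$ into another spherical scheme. This preserves the underlying plane graph, the set $X$, the active part, and the identities of all passive nodes and faces. The hierarchy therefore still satisfies Lemma 9.

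Among all schemes reachable by such exchanges, take one whose sequence $(\operatorname{pos}(e))_{e\in E(G)}$ is lexicographically least. Let $P$ precede its twin $P'$. Exchanging them affects only their edges, of which $e_P$ is the first, and it gives $e_P$ the value $\operatorname{pos}(e_{P'})$. Minimality implies $\operatorname{pos}(e_P)<\operatorname{pos}(e_{P'})$. ∎

We assume this choice from now on. The next lemma bounds the number of twin classes that matter at one boundary.

**Lemma 12.** *Let $S$ be a set of vertices and $\mathcal C$ a set of cells. Let $\mathcal P$ be a family of pairwise disjoint pieces with all neighbors in $S$ and all hosts in $\mathcal C$. Then $\mathcal P$ meets $O(|S|+|\mathcal C|+1)$ twin classes.*

*Proof.* At most $|S|$ islands in $\mathcal P$ have a cell in which $M$ places a vertex of $S$, and we disregard these. Divide the other pieces into groups: one for the added vertices, and one for each host.

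We first show that a group with neighbor set $S'$ meets $O(|S'|+1)$ classes. For each piece with at least two neighbors, select edges to three distinct neighbors if possible, and to two otherwise. Combine these edges with the added vertex or with the top of the island. In the latter case every selected edge meets the top, since it starts outside the island.

After deleting the ends in $S'$, each piece thus gives a connected subgraph of $M$ made from $O(1)$ edges of $G$. Each such subgraph meets $O(1)$ others. Any family of them therefore contains a constant fraction that are pairwise disjoint. Contracting these gives a planar bipartite graph with $S'$ as one side.

On the other side, at most $2|S'|$ vertices have degree three, and the vertices of degree two have at most $3|S'|$ distinct neighborhoods. So $O(|S'|)$ pieces have three or more neighbors, and the rest have $O(|S'|+1)$ distinct neighborhoods. Since pieces have bounded size, each neighborhood of size at most two accounts for $O(1)$ classes in the group.

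It remains to show that there are $O(|S|+|\mathcal C|)$ pairs $(x,F)$ such that $x$ is a neighbor of the group with host $F$. At most $|S|$ of these pairs have $x$ inside $F$. For every other pair, follow an edge from $x$ to that group until just after it first enters $F$. The resulting arc crosses at most $k$ other arcs and visits at most $k$ other cells.

Keep a constant fraction of the arcs that are pairwise non-crossing. Choose each cell of $\mathcal C$ independently with probability $1/2$. An arc *survives* if its final cell is the only chosen cell that it visits, which has probability at least $2^{-(k+1)}$. Within each chosen cell, the surviving arcs can be extended without crossings to a common point. This gives a simple planar graph on at most $|S|+|\mathcal C|$ vertices. For some choice of cells, its edges represent a constant fraction of the pairs, and the bound follows. ∎

### 6.2 Listing the Partial Sums

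**Lemma 13.** *Given $\partial(R)$ for a cluster $R$, one can list in time $2^{O(c+\tau)}n^{O(\sqrt\tau)}$ a set of vectors that contains $\iota(R)$.*

*Proof.* The *side* of a segment is whether it belongs to $R$. We must find the side of the initial segment of each edge. Call a node with a boundary corner a *boundary node*. From the labels in $\partial(R)$ we read off three sets.

- $S$ consists of the endpoints $v$ of added edges such that $v$, or a crossing on an added edge at $v$, is a boundary node.
- $\mathcal C$ consists of the cells of $\mathcal H$ that are incident with a small component and contain a boundary corner.
- $\mathcal K$ consists of the components of $\mathcal H$ that are large, contain a vertex of $X\cup S$, or pass through a boundary node.

By Lemma 9, only $O(\sqrt\tau)$ boundary corners lie in active faces. Hence $|S|+|\mathcal C|=O(\sqrt\tau)$ and $|\mathcal K|\le c+O(\tau)$.

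Let $v\notin S$ be an endpoint of an added edge. All segments at $v$, and all segments of added edges at $v$, are on one side, which we call the side of $v$. We guess the sides of the vertices in $X\setminus S$. We also guess the sides of the initial segments of the $O(\tau)$ added edges with both ends in $S$. Every other added edge has the side of an endpoint outside $S$. It thus remains to treat the components of $\mathcal H$ and the added vertices outside $X\cup S$.

*Components in $\mathcal K$.* Give each dart of $H^\times$ the side of the segment of $M$ that starts along it. For a corner of $M$ whose node lies on $\mathcal H$, the label tells us where the corner is located. At a node of $H^\times$, the index or the entry $o$ identifies the corner of $H^\times$ containing it. At a crossing with an added edge, the route and index identify a segment of $H^\times$ and whether the corner is on its left or right.

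Two consecutive darts at a node of $H^\times$ have the same side exactly when an even number of boundary corners lies between them. The two darts of a segment of $H^\times$ have the same side exactly when an even number of boundary corners lies on its left. One guessed bit per component in $\mathcal K$ therefore determines the sides of all its darts.

*The other components.* Let $J$ be a tree of $\mathcal T-\mathcal K-\mathcal C$ that contains a component. Its components have no boundary nodes, and its cells have no boundary corners. The faces within a cell are connected across added segments. Hence all segments that lie on a component of $J$, or border a face in a cell of $J$, are on one side.

If a cell of $J$ is incident with a member of $\mathcal K$, this side is already known. Otherwise all neighbors of $J$ in $\mathcal T$ belong to $\mathcal C$. Since $\mathcal T$ is a tree, at most $|\mathcal C|+1$ such $J$ have a number of neighbors other than one, and we guess their sides. The remaining $J$ are islands of cells in $\mathcal C$.

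At most $\tau$ of these islands have a cell in which $M$ places a vertex of $X$. In any other one, each component below the top meets an added edge, and this edge must cross the top to reach its endpoint in $X$. The top has at most $r^2$ edges, so there are at most $kr^2$ such added edges. Each meets at most $k+2$ components. The island therefore has at most $b$ vertices. So at most $\tau$ of the remaining islands have more than $b$ vertices, and we guess their sides.

*Pieces.* What is left are pairwise disjoint pieces: islands with at most $b$ vertices, and added vertices outside $X\cup S$. None of them contains a vertex of $S$, so all edges of each lie on one side. If a piece has a neighbor in $X\setminus S$, its side is known.

Let $\mathcal P$ be the family of the other pieces. By Lemma 12 it meets $O(\sqrt\tau)$ twin classes. A piece $P\in\mathcal P$ lies in $R$ exactly when $\operatorname{pos}(e_P)$ belongs to the interval $R$. By Lemma 11, the members of $\mathcal P$ in one class that lie in $R$ are consecutive. We guess one interval per class, for $n^{O(\sqrt\tau)}$ choices in total.

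Apart from these intervals, we have guessed $O(c+\tau)$ bits. ∎

The two lists can now be combined.

*Proof of Theorem 1.* By Lemma 4 we may assume that the instance is reduced. Run the procedure of Lemma 13 on every vector listed by Corollary 10. Discard a vector if it violates one of the size bounds in that proof, and discard inconsistent guesses. Append every integer of absolute value at most $3(k+1)|E(G)|$ as the coordinate $\chi$. This produces a set $\mathcal V$ of $2^{O(c+\tau)}n^{O(\sqrt\tau)}$ vectors.

Mark each member of $\mathcal V$ that is the vector of a tile. While some unmarked member is the sum of two marked ones, mark it and record the two summands. Accept if the target is marked. This takes time polynomial in $|\mathcal V|$ and $n$.

If a solution exists, choose $M$ and its hierarchy as in Lemma 11. The vector of every cluster belongs to $\mathcal V$, so all these vectors are marked by induction on the hierarchy. The vector of the root is the target.

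Conversely, if the target is marked, the recorded sums unfold into a multiset of tiles whose vectors add up to it. By Lemmas 8 and 6, this multiset has polynomial size and yields a solution. ∎

## 7 Inserting a Star into an Arbitrary Drawing

From here on, $k=1$. If only one vertex has many missing edges, no bound on the components is needed. The first part of the following proof adapts the flow argument for one vertex from [8].

**Proposition 14.** *For every fixed $\eta$, the 1-planar extension problem is polynomial-time solvable on instances in which all but at most $\eta$ added edges share an endpoint $x$.*

*Proof.* Obtain $G_0$ by deleting the added edges at $x$ and then all isolated added vertices other than $x$. The deleted vertices have degree at most one in $G$ and can be inserted last without crossings. Call a vertex of $G_0$ a *terminal* if it was joined to $x$ by a deleted edge.

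*A matching criterion.* Fix a 1-planar drawing of $G_0$. A cell is a *home* if $x$ lies in it or on its boundary. A terminal is *hard* if it is incident with no home. An *exit* is an uncrossed edge between a home and a non-home cell, and it *leads to* the latter.

We claim that the edges at $x$ can be inserted if and only if the hard terminals can be matched to distinct exits that lead to cells incident with them. Necessity is immediate.

For sufficiency, each non-home cell has equally many assigned exits and terminals. Take a disk in the cell that touches one point of each. Repeatedly join an exit to a terminal next to it on the boundary of the disk. This gives disjoint arcs, possibly for a different matching.

In the homes, join $x$ without crossings to the assigned exits and to the terminals that are not hard. An exit is incident neither with $x$ nor with a hard terminal, so the drawing is good.

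*Branching.* Guess the set $\mathcal A$ of the $O(\eta+1)$ components and cells of $\mathcal H$ that contain $x$ or meet an added vertex or edge of $G_0$. An island of a cell in $\mathcal A$ is *free* if it contains no member of $\mathcal A$. Free islands are pairwise disjoint. After removing them, each cell in $\mathcal A$ has $O(\eta+1)$ boundary walks.

We can now enumerate the drawings $\mathcal G_1$ of the rest of $G_0$ that agree with this guess. It suffices to specify the crossings of the added edges, their places in the rotations, and the grouping of $O(\eta+1)$ boundary walks into cells. It remains to put each free island into a cell of $\mathcal G_1$ within its host. There are $O(\eta+1)$ such cells in total.

*Placing the free islands.* No cell inside a free island is a home. If the island is placed in a home, its hard terminals can use only its own exits, and these serve no other terminals. Whether this placement is allowed is therefore a separate matching problem.

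If the island is placed in a non-home cell, it has no exits. All its terminals must then lie on the boundary walk facing the host, and each needs an exit leading to that cell.

Subject to these restrictions, only the total number of terminals placed in each non-home cell matters. Processing the islands one at a time, we compute all attainable vectors of totals, of which there are $n^{O(\eta+1)}$. For each, we test the matching criterion. ∎

## 8 Lower Bounds

Our reductions start from the following problem.

> **Exact Packing**
> *Instance:* Positive integers $s_1,\dots,s_{4m}$ and $B_1,\dots,B_m$ with $m\ge2$ and $\sum_i s_i=\sum_jB_j$.
> *Task:* Partition the items $s_i$ into $m$ groups with sums $B_1,\dots,B_m$.

The next lemma is a version of the classical reduction to 4-Partition [11].

**Lemma 15.** *Exact Packing is NP-hard with numbers bounded by $m^{O(1)}$. Unless ETH fails, these instances have no $2^{o(m)}$-time algorithm.*

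*Proof.* Partitioning the vertices of a graph of maximum degree four into triangles is NP-hard. Under ETH it has no algorithm subexponential in the number of vertices [17]. Take such a graph with vertices $1,\dots,3q$, where $q\ge2$, and with $m$ triangles. We may assume that every vertex lies in a triangle, so $q\le m\le6q$. Color the graph properly with five colors.

We use numbers with eight digits: a *count*, a *flag*, a *filler digit*, and one digit per color. Unspecified digits are zero.

- A vertex $v$ in $d$ triangles gives $d$ items with count $1$ and value $v$ in the digit of its color. One of them has flag $1$.
- There are $m$ filler items with count $1$ and filler digit $1$. Of these, $m-q$ have flag $3$.
- Each triangle gives a bin with count $4$, flag $3$, filler digit $1$, and its three vertices in their color digits.

Items and bins have the same total in every digit. In base $4qm+1$ there are no carries.

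An exactly filled bin has four items. It must therefore contain one filler and one item of each of its three vertices. By the flag digit, all or none of these three are flagged. The bins with flagged vertex items form a partition into triangles. Conversely, such a partition tells us how to fill every bin. ∎

In the constructions below, we declare some old edges to be *walls*, which may not be crossed. The other old edges are *doors*. Doors are short and have their own endpoints, which are incident with no added edge.

To enforce a wall $uv$, add an old path $uww'$ close to the beginning of $uv$, with $ww'$ crossing $uv$. Every drawing that respects the wall has room for this path, and in the presence of the path no added edge can cross $uv$. The number of components does not change.

*Proof of Theorem 3.* Take an instance from Lemma 15.

*Two added vertices.* Draw a cycle through vertices $p_1,\dots,p_m$, with exactly $B_j$ doors between $p_j$ and $p_{j+1}$ (indices modulo $m$) and with walls elsewhere. For each $i$, put inside the cycle a separate path of walls with $s_i$ vertices.

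Attach two *closets* to the outside of the cycle. A closet is a small cycle with one door and with a pendant old vertex inside, attached by a wall. Add a vertex $x$ adjacent to $p_1,\dots,p_m$. Add a vertex $y$ adjacent to the two pendant vertices and to all vertices of the $4m$ paths.

Suppose that there is a solution. To reach both pendant vertices, $y$ must lie in the outer cell. Each of its edges then crosses a door, and since $\sum s_i=\sum B_j$, all doors are used. Thus every edge not incident with $x$ is a wall or is already crossed, and the edges at $x$ are uncrossed.

If $x$ were outside the cycle, its edges would divide the outer cell into $m$ regions, and $y$ could not use all doors. So $x$ is inside, and its edges divide the interior into $m$ sectors. Each path lies in one sector. The $B_j$ doors of sector $j$ are used by exactly the edges from $y$ to the paths in that sector. Hence these paths have $B_j$ vertices in total, and we obtain a packing.

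Conversely, given a packing, place $x$ inside the cycle and line up the paths of group $j$ along the doors of sector $j$. Route one edge from $y$ through each door.

The instance has $m^{O(1)}$ vertices and $4m+1$ components. Lemma 15 gives NP-hardness and excludes time $2^{o(c)}n^{O(1)}$. Note that the added edges form two disjoint stars.

*Connected drawings.* Draw a connected subdivided grid with a top cell, a bottom cell, and $m$ columns between them. Column $j$ consists of an upper cell $A_j$ and a lower cell $A'_j$. There are $4m$ doors between the top cell and $A_j$. There are $B_j$ doors between $A_j$ and $A'_j$, and another $B_j$ between $A'_j$ and the bottom cell. Put pendant old vertices $x$ in the top cell and $y$ in the bottom cell. All other old edges are walls.

For each item $i$, add a vertex $u_i$, the edge $xu_i$, and $s_i$ paths of length two from $u_i$ to $y$.

Every added path from $x$ to $y$ with three edges must pass three doors of one column, one with each edge. So $u_i$ lies in some $A_j$ and uses $s_i$ of the doors between $A_j$ and $A'_j$. As the totals agree, a solution gives an exact packing. Conversely, the items of a packing can be drawn side by side in their columns.

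The vertices $u_i$ and $y$ cover the added edges, so $\tau\le4m+1$, while $n=m^{O(1)}$. An algorithm with running time $2^{o(\tau)}n^{O(\sqrt\tau)}$ would solve Exact Packing in time $2^{o(m)}$. ∎

We can now complete the classification.

*Proof of Theorem 2.* Katheder et al. [14] prove that it is NP-complete to decide whether a given matching can be inserted into a crossing-free drawing of a biconnected graph so that the result is 1-planar. Requiring a good drawing makes no difference here: an added edge that crosses an adjacent old edge can be rerouted along it without any crossing. This gives item 1.

Suppose that $\mathcal N$ omits some matching. Its members then have bounded matching number, and hence bounded vertex cover number. Theorem 1 gives the algorithm in item 2, and the first construction in the proof of Theorem 3 gives the hardness.

Finally, suppose that $\mathcal N$ also omits the disjoint union of two stars with $d$ leaves each, for some $d$. Then no member has two vertices of degree greater than $2d$. As the vertex cover number is bounded, all but boundedly many edges of a member share an endpoint. Proposition 14 gives item 3. ∎

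## 9 Concluding Remarks

Connectivity is not what makes nearly complete 1-planar drawings tractable. Any number of small components and logarithmically many large ones can be handled, whereas many large components encode bin packing as soon as two vertices are missing. Likewise, the relevant measure of the missing part is its vertex cover number rather than its number of vertices.

Our lower bounds concern the factors $2^{O(c)}$ and $2^{O(\tau)}$; we make no claim about the exponent of $n$. Theorem 2 is proved only for $k=1$, and the proof of Proposition 14 relies on this. It would be interesting to obtain the corresponding classification for larger $k$, and a finer one that also records which endpoints of the missing edges are already drawn.
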